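\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\def\fin{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}

\begin{document}
\title{\bf Weights for the divergence operator on arbitrary bounded domains: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dur\'an, Muschietti, Russ and Tchamitchian characterized the bounded domains on which $\dv u=f$ can be solved, for all bounded $f$ of mean zero, with $u$ dominated by a fixed integrable weight $w$. We give a necessary and sufficient condition for the problem with $f\in L^p$, $u/w\in L^m$ and $w\in L^r$, for all $p,m\in(1,\infty]$ and $r\in(0,\infty]$. For instance, when $m\le p$ and $r=m'$, the condition is that the geodesic distance belong to $L^{p'}$. When $p<m$ and $r=m'$, we compute the critical value of $p$ from the volumes of geodesic balls. For $m=\infty$, the same volumes decide exactly when there is a linear right inverse on weak $L^p$, and we show that they cannot decide the nonlinear problem at the critical exponent.
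\end{abstract}

\noindent{\small{\bf AMS numbers 2020:} Primary, 35F15. Secondary, 26D10, 46E35.}

\tableofcontents

\section{Introduction}
Let $\Omega$ be a bounded connected open subset of $\R^n$, $n\ge2$. Nothing is assumed about its boundary. We write $p'$ for the exponent conjugate to $p$, and a subscript $0$ on a Lebesgue or Lorentz space denotes the subspace of functions of mean zero.

Let $1<p,m\le\infty$ and $0<r\le\infty$. Is there a weight $w\in L^r(\Omega)$ such that, for every $f\in L^p_0(\Omega)$, the problem
\begin{equation}\label{pb}
\dv u=f\ \mbox{ in }\Omega,\qquad u\cdot\nu=0\ \mbox{ on }\partial\Omega
\end{equation}
has a solution satisfying
\begin{equation}\label{est}
\|u/w\|_m\le C\|f\|_p\ ?
\end{equation}

For $m=p<\infty$, much is known when the weight or the type of domain is prescribed. Bogovskii's formula \cite{bog} was extended to John domains in \cite{adm}. Among domains with the separation property, John domains are those where $w$ may be taken to be the distance to the boundary \cite{jkk}. Weighted estimates on other irregular domains can be found in \cite{lg}.

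The question for arbitrary domains was raised by Dur\'an, Muschietti, Russ and Tchamitchian \cite{dmrt}. Their main theorem answers it for $(p,m,r)=(\infty,\infty,1)$: a weight exists if and only if $d_\Omega$, the geodesic distance to a fixed point, is integrable. They also show that this condition is sufficient when $m=p<\infty$ and $r=1$. Moonens and Russ \cite{mr} extended the characterization to data dominated by a fixed measure. To our knowledge, no characterization was available for data ranging over $L^p$ with $p$ finite.

\medskip

We answer the question for all $(p,m,r)$ (Theorem \ref{main}). For $m=p$ the answer has three cases. If $r<p'$, every bounded domain carries a weight; thus, for finite $p$, an integrable weight exists with no hypothesis on $d_\Omega$. If $r=p'$, a weight exists if and only if $d_\Omega\in L^{p'}(\Omega)$. This is the smallest $r$ which guarantees that the boundary condition can be tested against all smooth functions on $\R^n$. If $r>p'$, a weight exists if and only if an unweighted Poincar\'e inequality holds. The whole range $m\le p$ behaves in the same way.

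The range $p<m$ is different, and even the boundedness of $d_\Omega$ is no longer enough. Its basic case is $m=\infty$, $r=1$, where one asks for the pointwise bound of \cite{dmrt} with unbounded data. Here our general criterion involves all ways of splitting the length element into a sum, and is less explicit. We therefore compare it with the condition
\begin{equation}\label{intro}
\int_\Omega\int_0^{d_\Omega(x)}\frac{d\tau}{|B_\Omega(x,\tau)|^{1/p}}\,dx<\infty,
\end{equation}
where $B_\Omega(x,\tau)$ is the geodesic ball. For $p=\infty$ this is the condition of \cite{dmrt}. We prove (Theorem \ref{vol}) that (\ref{intro}) is equivalent to solvability for every $p$ except possibly one, depending on $\Omega$. With no exception, it is equivalent to the existence of a linear right inverse on $L^{p,\infty}_0(\Omega)$, and to solvability if $\Omega$ is a simply connected planar domain and $p>2$. In general the exception cannot be removed: we construct two domains with comparable $d_\Omega$ and comparable volumes of balls, only one of which carries a weight. In that one, solutions exist for data in weak $L^p$ but cannot be chosen linearly, although $p>n$. Bourgain and Brezis \cite{bb} found such a phenomenon for bounded solutions with data in $L^n$.

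\medskip

From \cite{dmrt} we take the duality with Poincar\'e inequalities and the idea of integrating along thickened, almost shortest paths. Two further tools are used. The first is a separation argument modelled on the factorization theorems of Pietsch and Maurey (see \cite{djt}), which we arrange so that no part of the weight escapes to the boundary. The second is a tree of paths built from random samples of $\Omega$. Trees with a concave cost come from branched transport \cite{xia}, where critical exponents were related to approximation by atomic measures in \cite{ds}. Building them by sampling is an idea from network design \cite{gkr}.

\medskip

Section \ref{leb} contains the general characterization. The conditions on geodesic balls are studied in Section \ref{balls}, and the examples are in Section \ref{ex}.

\section{Invertibility of the divergence in weighted Lebesgue spaces}\label{leb}
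We use the notation
$$
q=p',\qquad t=m',\qquad \kappa=\frac1p-\frac1m=\frac1t-\frac1q ,
$$
so that $1\le q,t<\infty$. A {\it weight} is a positive function $w\in L^t_{loc}(\Omega)$. Let $\mathcal T_w$ be the space of bounded $g\in W^{1,1}_{loc}(\Omega)$ with $w\nabla g\in L^t(\Omega)$. It contains $\mathcal D(\Omega)$, and it contains all smooth functions on $\R^n$ when $w\in L^t(\Omega)$. A field $u$ with $u/w\in L^m$ {\it solves} (\ref{pb}) if
\begin{equation}\label{weak}
\int_\Omega u\cdot\nabla g=-\int_\Omega fg\qquad\mbox{for all }g\in\mathcal T_w .
\end{equation}
For $f\in L^p$, truncation shows that ``bounded'' may be replaced by ``in $L^q$'', which gives the definition of \cite{dmrt}. We say that $(\dv)_{p,m,r}$ is {\it solvable} in $\Omega$ if there are a weight $w\in L^r(\Omega)$ and a constant $C$ such that (\ref{pb}) has a solution satisfying (\ref{est}) for every $f\in L^p_0(\Omega)$.

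Let $\delta(x)$ be the distance from $x\in\Omega$ to $\partial\Omega$, and $\dist_\Omega$ the geodesic distance in $\Omega$. Fix $x_0\in\Omega$ and put
$$
d_\Omega=\dist_\Omega(\cdot,x_0),\qquad r_0=\delta(x_0)/4,\qquad B_0=\overline{B(x_0,r_0)}.
$$
For a positive continuous function $\rho$ on $\Omega$, let $d_\rho(x)$ be the infimum of $\int_\gamma\rho$ over the rectifiable paths in $\Omega$ from $x$ to $B_0$. Then $d_\rho$ is locally Lipschitz, $|\nabla d_\rho|\le\rho$, and $d_1=(d_\Omega-r_0)_+$. When $r\ge t$, define $s\in[t,\infty]$ by $\frac1s=\frac1t-\frac1r$, and for measurable $E\subset\Omega$ set
$$
\beta(E)=\sup\Big\{\sum_i\|d_{\rho_i}\|_{L^q(E)}^t\ ;\ \Big\|\Big(\sum_i\rho_i^t\Big)^{1/t}\Big\|_{L^s(\Omega)}\le1\Big\},
$$
the supremum being over finite families $(\rho_i)$. We can now state the main theorem.

\begin{theo}\label{main}
Let $1<p,m\le\infty$ and $0<r\le\infty$.
\begin{itemize}
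\item[$(i)$] If $\kappa>1/n$, then $(\dv)_{p,m,r}$ is never solvable.
\item[$(ii)$] If $\kappa\le1/n$ and $r<t$, it is solvable in every bounded domain.
\item[$(iii)$] If $\kappa\le1/n$ and $r\ge t$, it is solvable in $\Omega$ if and only if $\beta(\Omega)<\infty$ and, in the case $r=t$, also $\beta(\{\delta<\eps\})\to0$ as $\eps\to0$.
\item[$(iv)$] Suppose $m\le p$. For $r=t$, it is solvable if and only if $d_\Omega\in L^q(\Omega)$, and $u$ can then be chosen linear in $f$. For $r>t$, it is solvable if and only if $\inf_c\|g-c\|_q\le C\|\nabla g\|_s$ for all bounded $g\in W^{1,1}_{loc}(\Omega)$.
\end{itemize}
\end{theo}
Theorem 2.1 of \cite{dmrt} is the case $q=t=r=1$ of $(iv)$.

\subsection{Poincar\'e inequalities and smoothing}
Let $Y$ be $L^q(\Omega)$ or, if $q>1$, the Lorentz space $L^{q,t}(\Omega)$. Its dual $Y^*$ is $L^p(\Omega)$ or $L^{p,m}(\Omega)$ respectively. The next lemma is a version of \cite[Proposition 3.2]{dmrt}.

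\begin{lem}\label{dual}
Let $w$ be a weight. Problem (\ref{pb}) has a solution with $\|u/w\|_m\le C\|f\|_{Y^*}$ for every $f\in Y^*_0$ if and only if
\begin{equation}\label{P}
\inf_{c\in\R}\|g-c\|_Y\le C\|w\nabla g\|_t\qquad\mbox{for all }g\in\mathcal T_w.
\end{equation}
The solution can be chosen linear in $f$ if there is a linear operator $A$ on vector fields such that $\|AF\|_Y\le C\|wF\|_t$ and $g-A\nabla g$ is constant for every $g\in\mathcal T_w$.
\end{lem}
{\bf Proof:} The dual of $Y/\R$ is $Y_0^*$, so (\ref{weak}) and H\"older's inequality give (\ref{P}). If (\ref{P}) holds, the functional $w\nabla g\mapsto-\int fg$ is bounded on a subspace of $L^t(\Omega,\R^n)$, and any Hahn--Banach extension of it provides $u/w\in L^m$. If $A$ is given, define $u$ by $\int u\cdot F=-\int fAF$.\fin

If $g=0$ on $B_0$, then $|c|\,|B_0|^{1/q}\le\|g-c\|_q$. Hence solvability with the weight $w$ implies
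\begin{equation}\label{P0}
\|g\|_q^t\le C\int_\Omega w^t|\nabla g|^t\qquad\mbox{for all }g\in\mathcal T_w\mbox{ vanishing on }B_0.
\end{equation}

We shall mollify at a scale proportional to $\delta$. A small multiple $\sigma\in C^\infty(\Omega)$ of the regularized distance satisfies $c\delta\le\sigma\le\delta/4$ and $|\nabla\sigma|\le1/4$. Take $\chi\in\mathcal D(B(0,1))$, nonnegative with integral $1$, and put
$$
\chi_x(z)=\frac1{\sigma(x)^n}\chi\Big(\frac{z-x}{\sigma(x)}\Big),\qquad Sg(x)=\int g\chi_x,\qquad S_0g=Sg-Sg(x_0).
$$
We have $\int\chi_x(z)dz=1$. Also $\int\chi_x(z)dx\le C$, since $\sigma(x)$ and $\sigma(z)$ are comparable when $\chi_x(z)\ne0$. Differentiating $Sg(x)=\int g(x+\sigma(x)\xi)\chi(\xi)d\xi$ gives $\nabla Sg=\vec S\nabla g$, where
$$
\vec SF(x)=\int\Big[F(z)+\Big(F(z)\cdot\frac{z-x}{\sigma(x)}\Big)\nabla\sigma(x)\Big]\chi_x(z)dz,\qquad |\vec SF|^t\le2^tS(|F|^t).
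$$
The kernel of $\vec S$ is smooth and $\Omega$ is connected. So for each compact $K\subset\Omega$ there is a compact $K'\subset\Omega$ with
\begin{equation}\label{C2}
\|S_0g\|_{C^2(K)}\le C_K\|\nabla g\|_{L^t(K')}.
\end{equation}
Moreover, if $\kappa\le1/n$, then for all $\eps>0$
\begin{equation}\label{loc}
\|g-Sg\|_{L^q(\{\delta<\eps\})}\le C\|\nabla g\|_{L^t(\{\delta<2\eps\})}.
\end{equation}
To see this we may assume $q\ge t$. Cover $\Omega$ by balls $B=B(x,\delta(x)/10)$ such that the balls $5B$ have bounded overlap. The Sobolev--Poincar\'e inequality gives
$$
\|g-Sg\|_{L^q(B)}\le C\inf_c\|g-c\|_{L^q(5B)}\le C\|\nabla g\|_{L^t(5B)},
$$
and we sum over the balls $B$ which meet $\{\delta<\eps\}$.

Linear solutions will be built from two operators. The first is
$$
RF(x)=-\int\!\!\int_0^1F(x+\theta\sigma(x)\xi)\cdot\sigma(x)\xi\,\chi(\xi)\,d\theta\,d\xi .
$$
It satisfies $R\nabla g=g-Sg$ and $|RF(x)|\le C\int_\Omega|F(z)||x-z|^{1-n}dz$. Thus $R$ maps $L^t$ into $L^a$ whenever $\frac1t-\frac1a<\frac1n$, and into $Y$ if $\kappa<1/n$.

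The second is attached to a polygonal path $\gamma\subset\Omega$ from $a$ to $b$, of length $l(\gamma)$. Put $\Lambda_\gamma F=\int_\gamma\vec SF\cdot dx$ and $W_\gamma(z)=2^tl(\gamma)^{t-1}\int_\gamma\chi_x(z)|dx|$. Using H\"older's inequality on $\gamma$, we get
\begin{equation}\label{path}
\Lambda_\gamma\nabla g=Sg(b)-Sg(a),\qquad|\Lambda_\gamma F|^t\le\int_\Omega W_\gamma|F|^t,\qquad\int_\Omega W_\gamma=2^tl(\gamma)^t.
\end{equation}

\subsection{Necessity of the conditions}
Assume that $(\dv)_{p,m,r}$ is solvable with the weight $w$. Let $a\notin B_0$ be a Lebesgue point of $w^t$. Inequality (\ref{P0}) for $g(x)=\chi((x-a)/\eps)$ gives $\eps^{n/q}\le C\eps^{n/t-1}$ for small $\eps$. Hence $\kappa\le1/n$, which proves $(i)$.

Let $r\ge t$, and let $(\rho_i)$ be as in the definition of $\beta$. Applying (\ref{P0}) to $g_i=\min(d_{\rho_i},N)$, we obtain
$$
\sum_i\|g_i\|_q^t\le C\int_\Omega w^t\sum_i\rho_i^t\le C\|w\|_r^t .
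$$
Letting $N\to\infty$ gives $\beta(\Omega)<\infty$.

Suppose moreover that $r=t$. Then $\sum_i|\nabla g_i|^t\le1$, and therefore $\sum_i|\nabla Sg_i|^t\le2^t$. Take a compact set $K$ with $B_0\subset K\subset\Omega$, and let $a_i=\max_KSg_i$. As $Sg_i(x_0)=0$, (\ref{C2}) gives $\sum_ia_i^t\le C_K$. Now
$$
g_i\le|g_i-Sg_i|+a_i+(Sg_i-a_i)_+,
$$
and the last function vanishes on $K$. By (\ref{loc}) and (\ref{P0}),
$$
\beta(\{\delta<\eps\})\le C|\{\delta<2\eps\}|+C_K|\{\delta<\eps\}|^{t/q}+C\int_{\Omega\setminus K}w^t .
$$
Let $\eps\to0$, and then let $K$ exhaust $\Omega$. This proves the necessity in $(iii)$.

When $m\le p$, that is $q\le t$, a single function $\rho$ suffices in the definition of $\beta$:
\begin{equation}\label{one}
\beta(E)=\sup_{\|\rho\|_s\le1}\|d_\rho\|_{L^q(E)}^t .
\end{equation}
Indeed, if $\rho^t=\sum_i\rho_i^t$, Minkowski's inequality along each path gives $\sum_id_{\rho_i}^t\le d_\rho^t$, and the $L^{q/t}$ quasi-norm is superadditive on nonnegative functions. For $r=t$ we have $s=\infty$, so $\beta(\Omega)<\infty$ means exactly that $d_\Omega\in L^q$. For $r>t$, solvability implies the Poincar\'e inequality in $(iv)$, by (\ref{P}) and H\"older's inequality. That inequality, applied to $\min(d_\rho,N)$, in turn gives $\beta(\Omega)<\infty$ by (\ref{one}). So only the existence of the weights remains to be proved.

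\subsection{Construction of the weight when $r\ge t$}
Consider first the case $r=t\ge q$, with $d_\Omega\in L^q$. Join $x_0$ to the center of each Whitney cube by a polygonal path whose length exceeds the geodesic distance by at most $1$, and continue by a segment to each point $x$ of the cube. We get a measurable family of paths $\gamma_x$, and $h(x)=1+l(\gamma_x)\le d_\Omega(x)+C$ belongs to $L^q$. Put
$$
AF(x)=RF(x)+\Lambda_{\gamma_x}F,\qquad w^t=1+\int_\Omega h(x)^{q-t}W_{\gamma_x}dx .
$$
By (\ref{path}), $A\nabla g=g-Sg(x_0)$ and $\int w^t\le|\Omega|+2^t\int h^q<\infty$. H\"older's inequality gives
$$
\Big(\int_\Omega|\Lambda_{\gamma_x}F|^qdx\Big)^{t/q}\le\|h\|_q^{t-q}\int_\Omega|\Lambda_{\gamma_x}F|^th(x)^{q-t}dx\le C\|wF\|_t^t .
$$
Lemma \ref{dual} now provides a linear solution operator.

The other cases rest on the following statement.

\begin{lem}\label{key}
Let $r\ge t$, and let $E$ be a measurable, relatively compact subset of $\Omega$ with $\beta(E)<\infty$. There is a nonnegative $W\in C_c(\Omega)$ such that
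\begin{equation}\label{WE}
\|S_0g\|_{L^q(E)}^t\le\int_\Omega W|\nabla g|^t\qquad\mbox{for all }g\in W^{1,t}_{loc}(\Omega)
\end{equation}
and $\|W\|_{r/t}\le C(\beta(E)+|E|^{t/q})$, with $C$ independent of $E$.
\end{lem}

We postpone its proof and assume the condition in $(iii)$. It is enough to find $W\in L^{r/t}(\Omega)$ satisfying (\ref{WE}) with $E=\Omega$, for then (\ref{loc}) gives (\ref{P}) with $w^t=1+W$.

Let $r>t$. The lemma gives functions $W_j$, bounded in $L^{r/t}$, for the increasing sets $E_j=\{\delta\ge1/j\}$. If $r=\infty$, take $W=\sup_jW_j$. Otherwise $L^{r/t}$ is reflexive, and by Mazur's lemma there are convex combinations $\widetilde W_j$ of $\{W_i;\,i\ge j\}$ which converge in norm. Each $\widetilde W_j$ satisfies (\ref{WE}) on $E_j$. A subsequence is dominated by a single $W\in L^{r/t}$, and this $W$ satisfies (\ref{WE}) on $\Omega$.

Let $r=t<q$. Choose $\eps_j\downarrow0$ so fast that
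$$
\sum_{j\ge1}\big(\beta(\{\delta<\eps_j\})+|\{\delta<\eps_j\}|^{t/q}\big)<\infty .
$$
Apply the lemma to $E_0=\{\delta\ge\eps_1\}$ and $E_j=\{\eps_{j+1}\le\delta<\eps_j\}$. The sum $W$ of the resulting functions is integrable. It satisfies (\ref{WE}) on $\Omega$ because $\|\cdot\|_q^t\le\sum_j\|\cdot\|_{L^q(E_j)}^t$. This proves $(iii)$ and $(iv)$.

\medskip

\noindent{\bf Proof of Lemma \ref{key}:} We may assume $|E|>0$. For a positive Radon measure $\mu$ on $\Omega$, let
$$
\|\mu\|_*=\sup\Big\{\int Wd\mu\ ;\ W\in C_c(\Omega),\ \|W\|_{r/t}\le1\Big\},\qquad S\mu(x)=\int\chi_x\,d\mu .
$$
The transpose of $S$ preserves $C_c(\Omega)$ and is bounded on $L^{r/t}$. Since $s/t$ is conjugate to $r/t$, we have $\|S\mu\|_{s/t}\le C\|\mu\|_*$.

Let $\mathcal C$ be the convex set of Radon measures which dominate some finite convex combination $\sum_l\lambda_l|\nabla g_l|^tdx$ with $\|S_0g_l\|_{L^q(E)}=1$ for all $l$. We claim that every $\mu$ in the vague closure of $\mathcal C$ satisfies
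\begin{equation}\label{claim}
1\le C_1(\beta(E)+|E|^{t/q})\|\mu\|_*,
\end{equation}
with $C_1$ independent of $E$.

The vague topology is metrizable on positive measures, so $\mu$ is the limit of a sequence $\mu_j\in\mathcal C$. This sequence is bounded on each compact set. Let $K\subset\Omega$ be a compact neighborhood of $\overline E$, take $K'$ as in (\ref{C2}), and let $b=2\sup_j\mu_j(K')$. In the combination dominated by $\mu_j$, keep only the indices $l$ with $\int_{K'}|\nabla g_l|^t\le b$. By Chebyshev's inequality, their coefficients add up to at least $1/2$. By (\ref{C2}), the corresponding functions $S_0g_l$ lie in a compact subset of $L^q(E)$ independent of $j$. We may therefore sort them into at most $N$ groups of diameter at most $1/2$ in $L^q(E)$, with $N$ independent of $j$.

Let $\alpha_i$ be the sum of the $\lambda_l$ in the $i$-th group, and let $G_{ij}$ be $\alpha_i^{1/t}$ times the barycenter of the $g_l$ in that group ($G_{ij}=0$ if $\alpha_i=0$). The image of each barycenter under $S_0$ has norm at least $1/2$ in $L^q(E)$. Together with Jensen's inequality, this gives
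$$
\sum_{i=1}^N\|S_0G_{ij}\|_{L^q(E)}^t\ge2^{-t-1},\qquad\sum_{i=1}^N|\nabla G_{ij}|^tdx\le\mu_j .
$$
By (\ref{C2}), along a subsequence in $j$, each $S_0G_{ij}$ converges in $C^1_{loc}(\Omega)$ to some $h_i$. In the limit,
$$
\sum_i\|h_i\|_{L^q(E)}^t\ge2^{-t-1},\qquad\sum_i|\nabla h_i|^t\le2^tS\mu,\qquad\sum_i\max_{B_0}|h_i|^t\le C\|\mu\|_*,
$$
where the last bound comes from (\ref{C2}) for the compact set $B_0$. For $\eta>0$ and $\rho_i=|\nabla h_i|+\eta$, we have $|h_i|\le d_{\rho_i}+\max_{B_0}|h_i|$. Using the definition of $\beta$ and letting $\eta\to0$, we get
$$
2^{-t-1}\le C\beta(E)\|S\mu\|_{s/t}+C|E|^{t/q}\|\mu\|_*,
$$
which proves (\ref{claim}).

Put $a=2C_1(\beta(E)+|E|^{t/q})$. The set $\mathcal B=\{\mu\ge0;\ \|\mu\|_*\le1/a\}$ is convex and vaguely compact, contains $0$, and misses the closure of $\mathcal C$. By the Hahn--Banach theorem there is $W\in C_c(\Omega)$ with $\int Wd\mu\le1$ on $\mathcal B$ and $\int Wd\mu\ge1$ on $\mathcal C$. Since $\mathcal C$ is stable under addition of positive measures, $W\ge0$. The first inequality then gives $\|W\|_{r/t}\le a$, and the second gives (\ref{WE}).\fin

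\subsection{Construction of the weight when $r<t$}
We prove $(ii)$. Inequality (\ref{P}) becomes stronger as $q$ increases, so we may assume $q\ge t$. Define $b\in(0,1)$ by $\frac1b=\frac1m+\frac1r$.

We first observe that, if $O$ is open, any $X\in\mathcal D(O,\R^n)$ can be modified, keeping its divergence and its compact support in $O$, so that $\int|X|^b$ is as small as we wish. The argument is the sawtooth construction used for Sobolev spaces with exponent less than $1$ \cite{pe}. Treating each component separately, suppose $X=a(x)e_1$. Choose a smooth $1$-periodic $\psi$ such that $1-\psi'$ is a narrow bump of integral $1$ in each period. Since $b<1$, $\int_0^1|1-\psi'|^b$ can be made arbitrarily small. With $\Psi(x)=\eta\,a(x)\psi(x_2/\eta)$,
$$
X-(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)=a(x)\big(1-\psi'(x_2/\eta)\big)e_1+O(\eta),
$$
and it remains to take $\eta$ small.

Let $(Q_j)_{j\ge0}$ be the Whitney cubes, and let $\varphi_j$ be a rescaled copy of a fixed smooth bump, supported in $Q_j$, with integral $1$. For each pair $e=\{i,j\}$ of cubes that touch, let $O_e$ be the union of the interiors of $\frac98Q_i$ and $\frac98Q_j$. These sets are connected and form a locally finite family in $\Omega$. Choose $X_e\in\mathcal D(O_e,\R^n)$ with $\dv X_e=\varphi_i-\varphi_j$. By the observation, we can arrange that the continuous function $Z=\sum_e|X_e|$ belongs to $L^b(\Omega)$.

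Then $w=1+Z^{b/r}$ is a weight in $L^r(\Omega)$. Let $g\in\mathcal T_w$ and $g_j=\int g\varphi_j$. Following a chain of distinct cubes from $Q_j$ to $Q_0$, we find
$$
|g_j-g_0|\le\int_\Omega Z|\nabla g|\le\|Z^{b/m}\|_m\|w\nabla g\|_t .
$$
Since $0\le\kappa\le1/n$, the Sobolev--Poincar\'e inequality on the cubes gives $\sum_j\|g-g_j\|_{L^q(Q_j)}^q\le C\|\nabla g\|_t^q$. Hence (\ref{P}) holds with $c=g_0$, and Theorem \ref{main} is proved.\fin

\section{Invertibility of the divergence and volume of geodesic balls}\label{balls}
In this section $r=t$ and $p<m$, so that $\kappa>0$ and $q>t$. Let $B_\Omega(x,\tau)$ be the open ball for $\dist_\Omega$, let $V(x,\tau)$ be its volume, and set
$$
I_{p,m}(\Omega)=\int_\Omega\int_0^{d_\Omega(x)}\Big(\frac{\tau}{V(x,\tau)^{\frac1p-\frac1m}}\Big)^t\frac{d\tau}\tau\,dx .
$$
For $m=\infty$ this is the integral in (\ref{intro}). Note also that $I_{m,m}(\Omega)=\frac1t\int d_\Omega^t$.

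\begin{theo}\label{vol}
Let $1<p<m\le\infty$.
\begin{itemize}
\item[$(i)$] If $I_{p,m}(\Omega)<\infty$, there are a weight $w\in L^t(\Omega)$ and a linear map $f\mapsto u$ solving (\ref{pb}) for all $f\in L^{p,m}_0(\Omega)$, with $\|u/w\|_m\le C\|f\|_{L^{p,m}}$. In particular, $(\dv)_{p,m,t}$ is solvable.
\item[$(ii)$] If $(\dv)_{p,m,t}$ is solvable, then $I_{p_1,m}(\Omega)<\infty$ for all $p_1\in(p,m]$.
\item[$(iii)$] For $m=\infty$, a weight and a linear map as in $(i)$ exist if and only if $I_{p,\infty}(\Omega)<\infty$.
\item[$(iv)$] If $\Omega\subset\R^2$ is simply connected and $p>2$, then $(\dv)_{p,\infty,1}$ is solvable if and only if $I_{p,\infty}(\Omega)<\infty$.
\end{itemize}
\end{theo}

We prove the necessary conditions first, and $(i)$ last. Let $\Omega^*=\{d_\Omega>2r_0\}$. For $x\in\Omega^*$, the ball $B_\Omega(x,d_\Omega(x)/2)$ does not meet $B_0$. To show that $I_{p,m}(\Omega)<\infty$, it suffices to prove that, for some $a\ge1$,
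\begin{equation}\label{star}
\int_{\Omega^*}\int_0^{d_\Omega(x)/2}\tau^{t-1}V(x,a\tau)^{-\kappa t}d\tau\,dx<\infty .
\end{equation}
Indeed, $V$ is nondecreasing in $\tau$, so a change of variable shows that (\ref{star}) controls the contribution of $\Omega^*$. It also forces $\kappa<1/n$. The contribution of $\Omega\setminus\Omega^*$, which involves only Euclidean balls, is then finite.

\subsection{A weak type estimate}
We prove $(ii)$. By Section \ref{leb}, $\kappa\le1/n$ and $d_\Omega\in L^q$. Small geodesic balls are Euclidean, so
$$
\Phi(x)=\sup_{0<\tau\le d_\Omega(x)/2}\tau V(x,\tau)^{-\kappa}
$$
is finite on $\Omega^*$. Choose $\tau_x$ realizing at least half of this supremum. Comparing with the radius $\tau_x/10$ gives
$$
V(x,\tau_x/10)\ge20^{-1/\kappa}V(x,\tau_x).
$$
Let $E=\{x\in\Omega^*;\ \Phi(x)>\lambda,\ d_\Omega(x)\le N\}$. By Vitali's covering lemma there are points $x_i\in E$, with radii $\tau_i=\tau_{x_i}$, such that the balls $B_\Omega(x_i,\tau_i/5)$ are disjoint and the balls $B_\Omega(x_i,\tau_i)$ cover $E$. The functions $g_i=(\tau_i/5-\dist_\Omega(\cdot,x_i))_+$ vanish on $B_0$, and $\sum_i|\nabla g_i|^t\le1$. Since $t/q=1-\kappa t$,
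$$
\|g_i\|_q^t\ge c\,\tau_i^tV(x_i,\tau_i)^{1-\kappa t}\ge c\lambda^tV(x_i,\tau_i).
$$
Summing (\ref{P0}) over $i$ gives $\lambda^t|E|\le C\int w^t$. Letting $N\to\infty$, we see that $\Phi^t$ is in weak $L^1(\Omega^*)$.

Write $\frac1{p_1}-\frac1m=\theta\kappa$ with $0\le\theta<1$. Then
$$
\int_0^{d_\Omega(x)/2}\tau^{t-1}V(x,\tau)^{-\theta\kappa t}d\tau\le C\,\Phi(x)^{\theta t}d_\Omega(x)^{(1-\theta)t}.
$$
The right side is integrable on $\Omega^*$ by H\"older's inequality, because $\Phi^t\in L^a$ for all $a<1$, $d_\Omega\in L^q$, and $\theta+(1-\theta)t/q<1$. This is (\ref{star}) for $p_1$.\fin

\subsection{Linear right inverses}
We prove the necessity in $(iii)$. Let $T$ be a linear solution operator with $|Tf|\le Cw\|f\|_{L^{p,\infty}}$ and $w\in L^1$. Fix a compact $K\subset\Omega^*$ and $0<\eps<r_0/2$. Partition $K$ into finitely many measurable sets $E_j$ of geodesic diameter less than $\eps$, pick $y_j\in E_j$, and put
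$$
u_j=T\Big({\bf 1}_{E_j}-\frac{|E_j|}{|B_0|}{\bf 1}_{B_0}\Big).
$$
Outside one null set, $|\sum_jc_ju_j(x)|\le Cw(x)\|\sum_jc_j{\bf 1}_{E_j}\|_{L^{p,\infty}}$ for all rational coefficients $c_j$, hence for all real ones. Choosing the signs separately for each of the $n$ coordinates, we deduce that
\begin{equation}\label{signs}
\sum_jc_j|u_j(x)|\le Cw(x)\Big\|\sum_jc_j{\bf 1}_{E_j}\Big\|_{L^{p,\infty}}\qquad\mbox{for all }c_j\ge0 .
\end{equation}
The coefficients may now depend on $x$. We take
$$
c_j(x)=h_j(\dist_\Omega(x,y_j)),\qquad h_j(\tau)=V(y_j,2\tau+\eps)^{-1/p}.
$$
Given $\lambda>0$, consider the indices $i$ with $c_i(x)>\lambda$. If there are any, let $j$ be one for which $y_j$ is farthest from $x$. All the corresponding $E_i$ lie in $B_\Omega(y_j,2\dist_\Omega(x,y_j)+\eps)$, whose volume is less than $\lambda^{-p}$. So the norm in (\ref{signs}) is bounded by a constant, and $\sum_jc_j|u_j|\le Cw$ almost everywhere.

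Now let
$$
g_j(x)=\int_0^{d_\Omega(y_j)/2}h_j(\tau){\bf 1}_{\{\tau>\dist_\Omega(x,y_j)\}}\,d\tau .
$$
This function belongs to $\mathcal T_w$, vanishes on $B_0$, and satisfies $|\nabla g_j|\le c_j$ almost everywhere. By (\ref{weak}),
$$
\sum_j\int_{E_j}g_j=-\sum_j\int_\Omega u_j\cdot\nabla g_j\le C\int_\Omega w .
$$
For $y\in E_j$ and $\tau\ge\eps$ we have $B_\Omega(y_j,2\tau+\eps)\subset B_\Omega(y,4\tau)$, so
$$
g_j(y)\ge\int_\eps^{d_\Omega(y)/2-\eps}V(y,4\tau)^{-1/p}d\tau .
$$
Letting $\eps\to0$ and $K$ exhaust $\Omega^*$, we obtain (\ref{star}) with $a=4$.\fin

\subsection{Simply connected planar domains}
We prove the necessity in $(iv)$. Let $\mathcal U_\lambda$ be the family of components of $\{d_\Omega>\lambda\}$. For $\lambda>r_0$ and $\eta>0$, apply (\ref{P0}) to the locally Lipschitz functions ${\bf 1}_U\min(d_\Omega-\lambda,\eta)$, $U\in\mathcal U_\lambda$. With $\psi(\lambda)=\int_{\{d_\Omega\le\lambda\}}w$, this gives
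$$
\sum_{U\in\mathcal U_\lambda}|U\cap\{d_\Omega>\lambda+\eta\}|^{1/q}\le C\,\frac{\psi(\lambda+\eta)-\psi(\lambda)}\eta .
$$
Letting $\eta\to0$, we get
\begin{equation}\label{comp}
\sum_{U\in\mathcal U_\lambda}|U|^{1/q}\le C\psi'(\lambda)\qquad\mbox{for almost every }\lambda>r_0 .
\end{equation}

Let $x\in\Omega^*$, $0<\tau\le d_\Omega(x)/2$ and $\lambda=d_\Omega(x)-\tau$, and let $U\in\mathcal U_\lambda$ contain $x$. We claim that
\begin{equation}\label{alt}
V(x,5\tau)\ge\min\big(\tau^2,\ |U\cap\{d_\Omega\le d_\Omega(x)\}|\big).
\end{equation}
For $\mu\in(\lambda-\tau,\lambda)$, let $U_\mu\in\mathcal U_\mu$ contain $U$, and let $\Gamma_\mu=\Omega\cap\partial U_\mu\subset\{d_\Omega=\mu\}$. The set $\{d_\Omega\le\mu\}$ is connected, being the closure in $\Omega$ of a geodesic ball. It meets the closure of every member of $\mathcal U_\mu$, so $\Omega\setminus U_\mu$ is connected. Now $\Omega$ is homeomorphic to the plane, which is unicoherent: two closed connected sets which cover it have a connected intersection. Hence $\Gamma_\mu$ is connected.

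Following almost shortest paths to $x_0$, we see that every $y\in U$ with $d_\Omega(y)\le d_\Omega(x)$ satisfies $\dist_\Omega(y,\Gamma_\mu)\le d_\Omega(y)-\mu<2\tau$. In particular there is $z_\mu\in\Gamma_\mu\cap B_\Omega(x,2\tau)$. If $\Gamma_\mu\subset B_\Omega(z_\mu,\tau)$ for some $\mu$, then all these $y$ lie in $B_\Omega(x,5\tau)$, and (\ref{alt}) holds. Otherwise, for every $\mu$, the locally $1$-Lipschitz function $\dist_\Omega(z_\mu,\cdot)$ takes all values of $[0,\tau)$ on $\Gamma_\mu$. Thus $\mathcal H^1(\{d_\Omega=\mu\}\cap B_\Omega(x,3\tau))\ge\tau$, and the coarea formula gives $V(x,3\tau)\ge\tau^2$. This proves the claim.

For each $a>0$, the set of $x\in U$ with $|U\cap\{d_\Omega\le d_\Omega(x)\}|\le a$ has measure at most $a$. Therefore
$$
\int_U|U\cap\{d_\Omega\le d_\Omega(x)\}|^{-1/p}dx\le\int_0^{|U|}a^{-1/p}da=q|U|^{1/q}.
$$
The minimum in (\ref{alt}) can equal $\tau^2$ only if $\tau^2\le|\Omega|$. By Fubini's theorem and (\ref{comp}),
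$$
\int_{\Omega^*}\int_0^{d_\Omega(x)/2}V(x,5\tau)^{-1/p}d\tau\,dx\le|\Omega|\int_0^{|\Omega|^{1/2}}\tau^{-2/p}d\tau+C\int_\Omega w,
$$
which is finite since $p>2$.\fin

\subsection{A tree of paths}
We finally prove $(i)$. The hypothesis forces $\kappa<1/n$. After a dilation, $|\Omega|=1$. Fix an integer $M$ with $M^\kappa\ge4$.

\medskip

\noindent{\it The vertices.} Let $Z_0=\{x_0\}$. For $k\ge1$, let $Z_k$ consist of $x_0$ and $M^k$ uniformly distributed random points of $\Omega$, all these points being independent. Put $D_k=\dist_\Omega(\cdot,Z_k)$, so that $D_k\le d_\Omega$. For every $k\ge0$, the event $D_k(x)\ge\tau$ has probability at most $\exp(1-M^kV(x,\tau))$. Since $\sum_kM^{k\kappa t}\exp(-M^kV)\le CV^{-\kappa t}$, we get
$$
\mathbb E\sum_{k\ge0}M^{k\kappa t}\|D_k\|_t^t\le CI_{p,m}(\Omega).
$$
By independence, $\mathbb E\sum_{z\in Z_{k+1}}D_k(z)^t=M^{k+1}\mathbb E\|D_k\|_t^t$. Define
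$$
H_k=\sum_{j\ge k}2^{j-k}D_j,\qquad\mbox{so that}\qquad H_k=D_k+2H_{k+1}.
$$
Then $M^{k\kappa}\|H_k\|_t\le\sum_{j\ge k}2^{k-j}M^{j\kappa}\|D_j\|_t$. By Young's inequality for sequences, we can fix a realization of the sets $Z_k$ such that
\begin{equation}\label{real}
\sum_{k\ge0}M^{k\kappa t}\Big(\|H_k\|_t^t+M^{-k}\sum_{z\in Z_{k+1}}D_k(z)^t\Big)<\infty .
\end{equation}
In particular, $H_k\to0$ almost everywhere.

\medskip

\noindent{\it The branches.} For $z\in Z_{k+1}$, let $P_kz$ be a point of $Z_k$ nearest to $z$. Let $\gamma_{k,z}$ be a polygonal path from $P_kz$ to $z$ of length at most $2D_k(z)$. If $\dist_\Omega(x,z)\le H_{k+1}(x)$, the triangle inequality gives
\begin{equation}\label{drift}
D_k(z)\le D_k(x)+H_{k+1}(x)\le H_k(x),\qquad\dist_\Omega(x,P_kz)\le H_k(x).
\end{equation}
Start from a point of $Z_N$ nearest to $x$ and apply $P_{N-1},\dots,P_0$. This produces arbitrarily long sequences $z_k\in Z_k$ with
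$$
z_k=P_kz_{k+1},\qquad\dist_\Omega(x,z_k)\le H_k(x).
$$
The sets $Z_k$ are finite, so K\"onig's lemma gives an infinite such sequence. Order each $Z_k$, and let $(\pi_k(x))_{k\ge0}$ be the lexicographically first one. The maps $\pi_k$ are measurable, because a given initial segment extends to an infinite sequence exactly when it extends to every finite length. Moreover $\pi_0=x_0$, and $\pi_k(x)\to x$ for almost every $x$.

\medskip

\noindent{\it The weight and the operator.} Let $v_{k,z}=|\{\pi_{k+1}=z\}|$ and
$$
w^t=1+\sum_{k\ge0}M^{k\kappa t}\sum_{z\in Z_{k+1}}(v_{k,z}+M^{-k})W_{\gamma_{k,z}} .
$$
By (\ref{drift}), $\sum_zv_{k,z}D_k(z)^t\le\|H_k\|_t^t$. So (\ref{path}) and (\ref{real}) show that $w\in L^t(\Omega)$.

For a field $F$ with $wF\in L^t$, let $h_k$ be the function equal to $\Lambda_{\gamma_{k,z}}F$ on $\{\pi_{k+1}=z\}$, and let
$$
b_k^t=M^{k\kappa t}\sum_{z\in Z_{k+1}}(v_{k,z}+M^{-k})|\Lambda_{\gamma_{k,z}}F|^t .
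$$
Then
$$
\sum_kb_k^t\le\|wF\|_t^t,\qquad\|h_k\|_t\le M^{-k\kappa}b_k,\qquad\|h_k\|_\infty\le M^{k/q}b_k .
$$
Put $h=\sum_k|h_k|$, and let $h^{**}(a)$ be the supremum of the averages of $h$ over sets of measure $a$. On such a set, the average of $|h_k|$ is at most $\min(\|h_k\|_\infty,a^{-1/t}\|h_k\|_t)$. Hence
$$
M^{-j/q}h^{**}(M^{-j})\le\sum_k\min\big(M^{(k-j)/q},M^{(j-k)\kappa}\big)\,b_k\qquad(j\ge0).
$$
The $\ell^t$ norm of the left side is equivalent to $\|h\|_{L^{q,t}}$. By Young's inequality, $\|h\|_{L^{q,t}}\le C\|wF\|_t$.

Thus $AF=RF+\sum_kh_k$ is linear in $F$ and satisfies $\|AF\|_{L^{q,t}}\le C\|wF\|_t$. For $F=\nabla g$, the sum $\sum_{k<N}h_k$ telescopes to $Sg\circ\pi_N-Sg(x_0)$. As $Sg$ is continuous, $A\nabla g=g-Sg(x_0)$. Lemma \ref{dual} gives $(i)$, and with it the sufficiency in $(iii)$ and $(iv)$.\fin

\section{Examples}\label{ex}
From now on, $m=\infty$ and $r=t=1$.

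\subsection{The case of combs}
Let $\Omega$ be the union of the square $(0,1)\times(-1,0)$ and the teeth $J_j\times[0,1)$, where the $J_j\subset(0,1)$ are disjoint open intervals of lengths $b_j$. This domain is simply connected and $d_\Omega$ is bounded. In the $j$-th tooth, $V(x,\tau)\ge c\min(\tau,b_j)\min(\tau,1)$. In its upper half, $V(x,\tau)\le2b_j\tau$ for $\tau\le1/2$. By Theorem \ref{vol} $(iv)$, for $2<p<\infty$,
$$
(\dv)_{p,\infty,1}\mbox{ is solvable}\quad\Longleftrightarrow\quad\sum_jb_j^{1/q}<\infty .
$$
If $b_j$ is proportional to $j^{-1}\log^{-2}(j+1)$, no finite $p$ is allowed. If it is proportional to $j^{-q}$, or to $j^{-q}\log^{-2q}(j+1)$, the critical exponent is $p$. It is attained in the second case and not in the first.

\subsection{Two domains with comparable geodesic balls}
In view of Theorem \ref{vol}, one would like (\ref{intro}), or a similar condition, to characterize solvability in every domain. The next result rules out any condition which depends only on the orders of magnitude of $d_\Omega$ and $V$.

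\begin{pro}\label{two}
Let $n\ge3$ and let $p>n$ be an integer. There are bounded domains $\Omega'\subset\Omega\subset\R^n$ with $|\Omega\setminus\Omega'|=0$ such that $(\dv)_{p,\infty,1}$ is solvable in $\Omega$, even for data in $L_0^{p,\infty}$, and is not solvable in $\Omega'$, while
\begin{equation}\label{same}
d_\Omega(x)\le d_{\Omega'}(x)\le Cd_\Omega(x),\qquad|B_{\Omega'}(x,\tau)|\le|B_\Omega(x,\tau)|\le C|B_{\Omega'}(x,C\tau)|
\end{equation}
for all $x\in\Omega'$ and $\tau>0$.
\end{pro}
By Theorem \ref{vol} $(i)$ we have $I_{p,\infty}(\Omega')=\infty$, and then $I_{p,\infty}(\Omega)=\infty$ by (\ref{same}). So linearity cannot be omitted in Theorem \ref{vol} $(iii)$.

\medskip

\noindent{\bf Proof:} All constants below are independent of $j$.

\smallskip

\noindent{\it The domains.} Let $\Omega_0=(0,1)^{n-1}\times(-1,0)$, with center $x_0$, and take a sequence of boxes in $(0,1)^n$, with disjoint closures, standing on its top face. For $j\ge1$, consider the grid graph on $\{0,\dots,2^j-1\}^p$, which has $N=2^{jp}$ vertices. Add one edge, from the corner $0$ to a new vertex called the root. Since $n\ge3$, this graph can be drawn in the $j$-th box with smooth arcs meeting only at the vertices and straight near their ends. We put the root on the top face of $\Omega_0$, with its arc orthogonal to that face.

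Replace each grid vertex by a ball of small volume $v$, called a room. The room of the root is $\Omega_0$. Define $L$ by
\begin{equation}\label{NL}
NLv^{1/q}=j^{-2}.
\end{equation}
If $v$ is small enough, $L$ exceeds $1$ and all the lengths of the arcs, and we lengthen the arcs so that each has length $L$ outside the rooms. Thicken them into tubes of radius $h$. We take $h$ so small that the tubes are disjoint, have volume at most $v$, and are $2$-bi-Lipschitz to straight cylinders of length $L$ and radius $h$ for the inner metrics. These tubes and the rooms other than $\Omega_0$ form the $j$-th block. The domain $\Omega$ is the union of $\Omega_0$ and all the blocks.

Define a spanning tree of the grid recursively: join the $2^p$ dyadic children of a dyadic cube by a spanning tree of its $2^p$ central vertices. By induction, each dyadic cube of side $2^i$ is a subtree of diameter at most $2^p(2^i-1)$. Add the edge to the root. We obtain $\Omega'$ by removing the middle cross section, called a wall, from each tube that is not in the tree.

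\smallskip

\noindent{\it Proof of (\ref{same}).} The tree distance from a grid vertex $a$ to $0$ is at most $C|a|$. With $\ell(x)=\dist_\Omega(x,\Omega_0)$, this gives $\dist_{\Omega'}(x,\Omega_0)\le C\ell(x)$, and the estimate on $d_{\Omega'}$ follows. For the balls there are three cases.

If $\tau>\ell(x)$, then $B_\Omega(x,\tau)\cap\Omega'\subset B_{\Omega'}(x,C\tau)$, as one sees by passing through the convex set $\Omega_0$. If $L/10\le\tau\le\ell(x)$, the ball $B_\Omega(x,\tau)$ lies in one block and has volume at most $Cv\min(\tau/L,2^j)^p$, while $B_{\Omega'}(x,C\tau)$ contains all the rooms of a dyadic cube of side comparable to $\min(\tau/L,2^j)$. If $\tau\le\ell(x)$ and $\tau<L/10$, either $B_\Omega(x,\tau)$ meets no wall and equals $B_{\Omega'}(x,\tau)$, or it lies in one tube and both volumes are comparable to $\tau\min(\tau,h)^{n-1}$.

\smallskip

\noindent{\it Solvability in $\Omega$.} For an edge $e=ab$, let $\omega_e=h^{1-n}$ on its tube. On each of its two rooms let $\omega_e(x)=|x-\xi|^{1-n}$, where $\xi$ is the point at which the arc enters that room. Elsewhere let $\omega_e=0$. Then $\int\omega_e\le CL$.

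Let $\bar g(a)$ be the mean of $g$ over the room $a$. Cut the tube into pieces of length about $h$. Use the Poincar\'e inequality on consecutive pieces and at the two mouths, and the Riesz potential estimate in the two convex rooms. It follows that the mean of $g$ over any piece differs from both $\bar g(a)$ and $\bar g(b)$ by at most $C\int\omega_e|\nabla g|$. If $P$ is a piece or a room, then, since $q<n/(n-1)$, the deviation of $g$ from its mean has norm in $L^{q,1}(P)$ at most $C|P|^{1/q}({\rm diam}\,P)^{1-n}\int_P|\nabla g|$. Consequently, if $a$ is not the root and $U$ is the union of its room and the tube,
\begin{equation}\label{edge}
v^{1/q}|\bar g(a)-\bar g(b)|+\|g-\bar g(a)\|_{L^{q,1}(U)}\le Cv^{1/q}\int\omega_e|\nabla g| .
\end{equation}

Let $c_j$ be the mean of $\bar g$ over the grid. Apply the relative isoperimetric inequality in $[0,2^j]^p$ to unions of unit cubes, and integrate over the level sets of $\bar g$. Since $q=p/(p-1)$, this gives
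\begin{equation}\label{grid}
\|\bar g-c_j\|_{\ell^{q,1}}\le C\sum_{e=ab}|\bar g(a)-\bar g(b)| .
\end{equation}
Join each grid vertex to the root by a shortest path, and let $\theta_e$ be the proportion of these paths that use $e$. If $c_0$ is the mean of $g$ over $\Omega_0$, then
\begin{equation}\label{root}
|c_j-c_0|\le\sum_{e=ab}\theta_e|\bar g(a)-\bar g(b)|,\qquad\sum_e\theta_e\le C2^j=CN^{1/p}.
\end{equation}
Each room of the block, together with its tubes, has volume at most $Cv$. So (\ref{edge}), (\ref{grid}) and (\ref{root}) bound the $L^{q,1}$ norm of $g-c_0$ on the $j$-th block by $C\int w_j|\nabla g|$, where
$$
w_j=v^{1/q}\sum_e(1+N^{1/q}\theta_e)\,\omega_e,\qquad\int w_j\le CNLv^{1/q}=Cj^{-2}.
$$
Thus (\ref{P}) holds with $Y=L^{q,1}$ and the integrable weight $w=1+\sum_jw_j$.

\smallskip

\noindent{\it Failure in $\Omega'$.} Suppose that (\ref{P0}) holds in $\Omega'$ with $w\in L^1$. For an edge $e$ of the $j$-th tree, let $A_e$ be the set of vertices that it separates from the root, and let $b_e$ be its endpoint in $A_e$. Take a function which vanishes on the side of the root, rises to $L$ along the tube of $e$ with bounded gradient, and equals $L$ beyond. Then (\ref{P0}) bounds $L(v\,\#A_e)^{1/q}$ by $C$ times the integral of $w$ over that tube.

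Tree distances dominate distances in $\mathbb Z^p$, so
$$
\sum_{a\in A_e}\frac1{1+\dist_{\rm tree}(a,b_e)}\le C(\#A_e)^{1-1/p}.
$$
Sum over $e$. A vertex $a$ contributes a harmonic sum with at least $1+|a|$ terms, and therefore
$$
\sum_e(\#A_e)^{1/q}\ge c\sum_a\log(2+|a|)\ge cNj .
$$
By (\ref{NL}), the integral of $w$ over the $j$-th block is at least $c/j$. This contradicts $w\in L^1$.\fin

\end{document}
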